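\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\LL}{\mathbb L}
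\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Stck}{\mathrm{Stck}}
\newcommand{\DM}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hP}{\widehat P}

\title[The first non-trivial Ekedahl invariant]{The first non-trivial Ekedahl invariant\\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let \(G\) be a finite group and let \(\{BG\}\) be the class of its classifying stack in the Grothendieck ring of complex algebraic stacks.
  We determine in which degrees the Ekedahl invariants of \(G\) (that is, the virtual integral cohomology groups of \(\{BG\}\)) can begin and end.
  We prove that the first non-trivial invariant can lie in any degree \(i\geq 2\), which for \(i = 3\) settles a problem of Martino.
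  We also prove that \(\{BG\}\) is self-dual and that there is never a last non-trivial invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let \(G\) be a finite group and let \(W\) be a faithful representation of \(G\) over \(\C\).
Noether's problem asks whether the quotient \(W/G\) is rational.
Saltman \cite{Sal84} found the first counterexamples by means of the unramified Brauer group of \(W/G\), and Bogomolov \cite{Bog88} identified this group with the \emph{Bogomolov multiplier}
\[B_0(G)\coloneqq \ker\Big(H^2(G,\Q/\Z)\to\prod_{A\leq G\text{ abelian}} H^2(A,\Q/\Z)\Big)\;.\]

Ekedahl \cite{Eke09a,Eke09b} discovered that \(B_0(G)\) belongs to an infinite sequence of invariants.
The class \(\{BG\}\) in the Grothendieck ring of stacks has a virtual integral cohomology, and its part in degree \(-i\) is the \emph{Ekedahl invariant} \(e_i(G)\).
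For \(i>0\), this is a formal difference of finite abelian groups.
One has \(e_1(G) = 0\), while \(e_2(G)\) is the class of the dual of \(B_0(G)\).
The Ekedahl invariants are called \emph{trivial} if \(e_i(G) = 0\) for all \(i>0\).

They are known to be trivial for symmetric groups \cite{Eke09a}, for subgroups of \(\GL_3(\C)\) \cite[Theorem~2.4]{Mar16} and whenever \(BG\) is mixed Tate \cite[Theorem~1.1]{Sca20b}.
On the other hand, every non-trivial example we know of in the literature has \(B_0(G)\neq 0\), and Martino \cite[Introduction]{Mar16} points out the problem of finding a group with \(e_2(G) = 0\) and \(e_3(G)\neq 0\).
The closest result is due to Scavia \cite{Sca20a}, who showed that the groups of Peyre \cite{Pey08} satisfy \(B_0(G) = 0\) and \(\{BG\}\neq 1\).
His proof uses a different invariant of \(\{BG\}\), namely the defect of the integral Hodge conjecture.

We solve Martino's problem together with its analogue in every degree.
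\begin{theorem}[{see Theorem \ref{thm:first}}]
  \label{thm:intro1}
  For every integer \(i\geq 2\), there is a finite solvable group \(G\) such that
  \[e_1(G) = \cdots = e_{i-1}(G) = 0\]
  and \(e_i(G)\) is the class of a non-trivial finite abelian group.
\end{theorem}

In particular, no \(e_i\) with \(i\geq 2\) is determined by its predecessors.
Our second result constrains the sequence as a whole.
Let \(\LL\) be the class of the affine line and let \(\D\) be Bittner's duality \cite{Bit04}, which sends the class of a smooth projective variety \(X\) to \(\LL^{-\dim X}\{X\}\).
\begin{theorem}[{see Theorem \ref{thm:dual}}]
  \label{thm:intro2}
  For every finite group \(G\), we have \(\D\{BG\} = \{BG\}\).
\end{theorem}

\begin{corollary}[{see Corollary \ref{cor:series}}]
  \label{cor:intro}
  If the Ekedahl invariants of \(G\) are not trivial, then infinitely many of them are non-zero, and infinitely many of them are not the class of any abelian group.
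\end{corollary}

\begin{remark}
  Taken together, these results say that the set of all \(i>0\) with \(e_i(G)\neq 0\) is empty or infinite, and that its minimum can be any integer \(i\geq 2\).
  They also show that the description of \(e_2(G)\) as the class of an actual group has no analogue that is valid in all degrees.
\end{remark}

To prove Theorem~\ref{thm:intro1}, we compute all Ekedahl invariants of one \(p\)-group \(P\) in terms of group cohomology, equivariantly for an action of \(\F_p^\times\).
The main step identifies the torsion in the cohomology of a resolved quotient with the classes which vanish on all stabilizers; Bogomolov's formula is the model for this in degree three.
We then extend a power of \(P\) by a group of order prime to \(p\), chosen such that no class of small degree is invariant.
Using weights to remove cohomology in small degrees is an idea of Quillen \cite{Qui72}, and our equivariant invariants refine the motivic construction of the \(e_i\) in \cite{Sca20b}.

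For Theorem~\ref{thm:intro2}, we let \(G\) act on a flag variety as in \cite{Qui71} and apply wall-crossing for torus actions \cite{Tha96,DH98}.
The behaviour of \(\D\) on quotients and on singular varieties was studied before by Bittner \cite{Bit05} and Burke \cite{Bur25}.
A linear recurrence for the \(e_i(G)\), for a special class of groups, appears in \cite[Theorem~3.1]{Mar16}.

Section~\ref{sec:pre} collects the known results we need and sets up their equivariant form.
The resolution is studied in Section~\ref{sec:res} and the weights of \(\F_p^\times\) in Section~\ref{sec:weights}.
The two theorems are proved in Sections~\ref{sec:first} and~\ref{sec:dual}, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}
\label{sec:pre}

All varieties are quasi-projective over \(\C\) and may be reducible.
Cohomology means singular cohomology or group cohomology.
By the \emph{functorial resolution} of a variety, we mean the one in \cite[Theorem~3.36]{Kol07}.
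It is projective, is an isomorphism over the smooth locus and commutes with smooth morphisms, so that group actions lift to it.

\subsection{The Ekedahl invariants}
The Grothendieck ring \(K_0(\Stck)\) of stacks of finite type with affine stabilizers is the localization of \(K_0(\Var)\) at \(\LL\) and all \(\LL^n-1\), \(n\geq 1\), see \cite{Eke09b}.

\begin{notation}
  For \(R = \Z\) or \(R = \Z_\ell\), let \(L_0(R)\) be the Grothendieck group of finitely generated \(R\)-modules with respect to direct sums.
  It is free on \(\{R\}\) and the classes of the cyclic modules of prime power order.
  Accordingly, every element has a \emph{free part} and a \emph{torsion part}.
\end{notation}

\begin{theorem}[Ekedahl]
  \label{thm:eke}
  There is an additive map \(h:K_0(\Stck)\to L_0(\Z)(\!(t)\!)\) with \(h(\LL x) = t^{-2}h(x)\) and
  \[h(\{X\}) = \sum_j\{H^j(X,\Z)\}t^{-j}\]
  for \(X\) smooth and projective.
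  It sends stacks of dimension at most \(d\) to series of order at least \(-2d\).
  For a finite group \(G\leq\GL_n(\C)\), we have \(\{BG\} = \{\GL_n/G\}/\{\GL_n\}\) and
  \[h(\{BG\}) = \sum_{i\geq 0}e_i(G)t^i\;,\]
  where \(e_0(G) = \{\Z\}\), \(e_1(G) = 0\), \(e_2(G) = \{B_0(G)^\vee\}\), and \(e_i(G)\) has no free part for \(i>0\).
\end{theorem}
\noindent This is contained in \cite[Sections~2 and~3]{Eke09b} and \cite[Proposition~3.1, Theorem~5.1]{Eke09a}; the last display defines the \(e_i(G)\).

Let \(W\) be a representation of \(G\) and let \(U\subseteq W\) be a \(G\)-stable open subset on which \(G\) acts freely.
The stack \([W/G]\) has class \(\LL^{\dim W}\{BG\}\).
So if \(W\setminus U\) has codimension at least \(N\), then
\begin{equation}
  \label{eq:approx}
  h(\{BG\})\equiv t^{2\dim W}h(\{U/G\})\mod t^{N}\;.
\end{equation}

\subsection{Motives}
Let \(\ell\) be a prime.
We turn \(L_0(\Z_\ell)(\!(t)\!)\) into a ring by the K\"unneth rule
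\[\{A\}\{B\} = \{A\otimes B\} + \{\Tor_1(A,B)\}t\;.\]
The series without free part form an ideal.

Every variety \(S\) has a motive with compact support \(M^c(S)\) in Voevodsky's category \(\DM(\C;\Z_\ell)\), see \cite[Section~4]{Voe00}.
Closed subvarieties give localization triangles, products give tensor products, and for a vector bundle of rank \(n\) over \(S\), pull-back identifies the motive of the total space with \(M^c(S)(n)[2n]\).
A finite \'etale map \(f\) satisfies \(f_\ast f^\ast = \deg f\).
If \(f\) is a torsor under a finite group \(\Gamma\), then also \(f^\ast f_\ast = \sum_{\gamma\in\Gamma}\gamma_\ast\).
A motive is \emph{mixed Tate} if it lies in the thick subcategory generated by the \(\Z_\ell(n)\).

\begin{theorem}[Bondarko, Scavia]
  \label{thm:mot}
  There is a ring homomorphism
  \[h_\ell:K_0(\DM(\C;\Z_\ell))\to L_0(\Z_\ell)(\!(t)\!)\]
  which sends the Chow motive cut out by a projector \(\pi\) on a smooth projective variety \(X\) to \(\sum_j\{\pi^\ast H^j(X,\Z_\ell)\}t^{-j}\).
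  We have \(h_\ell(M^c(S)) = h(\{S\})\otimes\Z_\ell\) for every variety \(S\).
  The image of a mixed Tate motive has no torsion part.
\end{theorem}
\noindent The construction is in \cite[Section~4]{Sca20b} and rests on \cite[Corollary~6.4.3]{Bon09}.
For the last claim, which underlies \cite[Theorem~1.1]{Sca20b}, note that mixed Tate motives carry a bounded weight structure whose heart consists of the finite sums of objects \(\Z_\ell(n)[2n]\).
These objects therefore generate their Grothendieck group \cite[Theorems~4.3.2 and~5.3.1]{Bon10}.

We call a variety \emph{paved} if it has a finite filtration by closed subvarieties whose successive differences are of the form \(\A^a\times\Gm^b\).
By localization, \(M^c(S)\) is mixed Tate if \(S\) is paved.

\begin{lemma}
  \label{lem:sylow}
  If the Sylow \(\ell\)-subgroups of \(G\) are abelian, then \(e_i(G)\otimes\Z_\ell = 0\) for all \(i>0\).
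\end{lemma}
\begin{proof}
  Embed \(G\) in \(\GL_n\) such that a Sylow \(\ell\)-subgroup \(A\) is diagonal.
  The Bruhat decomposition shows that \(\GL_n/A\) is paved.
  The map \(\GL_n/A\to\GL_n/G\) is finite \'etale of degree prime to \(\ell\), so \(M^c(\GL_n/G)\) is a direct summand of a mixed Tate motive.
  As \(h(\{\GL_n\})\) is a unit in \(\Z(\!(t)\!)\), the claim follows from Theorems~\ref{thm:eke} and~\ref{thm:mot}.
\end{proof}

\subsection{Equivariant series}
Let \(p\) be a prime and let \(\Gamma\) be a finite abelian group of exponent dividing \(p-1\).
Put \(\Gamma^\vee\coloneqq\Hom(\Gamma,\Z_p^\times)\).
Every \(\Z_p[\Gamma]\)-module \(A\) is the direct sum of its eigenspaces \(A_\psi\), \(\psi\in\Gamma^\vee\).
If \(A\) is finitely generated, we write \(\{A\}\coloneqq\sum_\psi\{A_\psi\}\psi\in L_0(\Z_p)[\Gamma^\vee]\).
We always let \(\Gamma\) act on homology and motives by push-forward and on cohomology by pull-back.

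\begin{definition}
  For a \(\Gamma\)-variety \(S\), we set
  \[h_\Gamma(S)\coloneqq\sum_{\psi\in\Gamma^\vee}h_p(M^c(S)_\psi)\,\psi^{-1}\in L_0(\Z_p)(\!(t)\!)[\Gamma^\vee]\;.\]
  If \(S\) has pure dimension \(d\), we put \(b_\Gamma(S)\coloneqq t^{2d}h_\Gamma(S)\).
\end{definition}

\begin{lemma}
  \label{lem:props}
  Let \(S\) be a \(\Gamma\)-variety, of pure dimension wherever \(b_\Gamma(S)\) occurs.
  \begin{enumerate}
    \item[(a)] The series \(h_\Gamma\) is additive for \(\Gamma\)-stable closed subvarieties and multiplicative for products, also external ones.
      It commutes with restriction to and induction from subgroups.
      An equivariant vector bundle of rank \(n\) over \(S\) has series \(t^{-2n}h_\Gamma(S)\).
    \item[(b)] If \(\Gamma\) acts freely, the coefficient of the trivial character in \(h_\Gamma(S)\) is \(h(\{S/\Gamma\})\otimes\Z_p\).
    \item[(c)] If \(S\) is paved, not necessarily equivariantly, then \(h_\Gamma(S)\) has no torsion part.
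    \item[(d)] If \(S\) is smooth and projective, then \(b_\Gamma(S) = \sum_j\{H_j(S,\Z_p)\}t^j\).
      The torsion part of this series is \(\sum_j\{H^{j+1}(S,\Z_p)^\tors\}t^j\).
    \item[(e)] The series \(b_\Gamma(S)\) is a power series.
      Modulo \(t^N\), it does not change if we remove a \(\Gamma\)-stable closed subset of codimension at least \(N\).
    \item[(f)] If \(S\) is smooth and connected and \(H_j(S,\Q) = 0\) for \(0<j<N\), then the free part of \(b_\Gamma(S)\) is \(1\) modulo \(t^N\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  The maps giving the above properties of \(M^c\) are defined on complexes of cycles, where they commute with the idempotents of \(\Z_p[\Gamma]\).
  With Theorem~\ref{thm:mot}, this gives (a), (b) and (c).
  Poincar\'e duality takes \(\gamma^\ast\) on \(H^{2d-j}\) to \(\gamma_\ast^{-1}\) on \(H_j\), and (d) follows with the universal coefficient theorem.

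  By equivariant compactification and resolution, a \(\Gamma\)-variety of dimension at most \(d\) is, modulo the scissor relations, an integral combination of smooth projective \(\Gamma\)-varieties of dimension at most \(d\).
  This proves (e).
  It also shows that the free part of \(h_\Gamma(S)\) is the equivariant virtual Poincar\'e polynomial defined by the weight filtration.
  There, \(H^j_c(S,\Q_p)\) contributes only to the powers \(t^{-k}\) with \(k\leq j\), so (f) follows by Poincar\'e duality.
\end{proof}

\begin{lemma}
  \label{lem:torsor}
  Let \(\Omega\) be a finite \(\Gamma\)-set and let \(\Gamma\) act on \(\Gm^\Omega\) by permuting the coordinates.
  Let \(S\to B\) be a \(\Gm^\Omega\)-torsor with a compatible action of \(\Gamma\).
  Then \(h_\Gamma(S) = h_\Gamma(B)h_\Gamma(\Gm^\Omega)\).
\end{lemma}
\begin{proof}
  We use induction on \(|\Omega|\), for all \(\Gamma\) at once.
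  The associated vector bundle with fibre \(\A^\Omega\) has series \(h_\Gamma(B)h_\Gamma(\A^\Omega)\).
  It is the disjoint union of \(\Gm^J\)-torsors \(S_J\) for \(J\subseteq\Omega\), with \(S_\Omega = S\).
  Let \(J\neq\Omega\) have stabilizer \(\Gamma_J\).
  By induction and the projection formula, the \(\Gamma\)-orbit of \(S_J\) contributes
  \[\Ind_{\Gamma_J}^\Gamma h_{\Gamma_J}(S_J) = h_\Gamma(B)\Ind_{\Gamma_J}^\Gamma h_{\Gamma_J}(\Gm^J)\;.\]
  Comparing with the same decomposition of \(\A^\Omega\) gives the claim.
\end{proof}

\section{Torsion classes on a resolution}
\label{sec:res}

Let \(p\) be an odd prime and put \(C\coloneqq\F_p^\times\).
Let \(V\) be an \(\F_p\)-vector space with basis \(v_1,\dots,v_4\) and set
\[Z\coloneqq\Lambda^2V/\langle v_1\wedge v_2+v_3\wedge v_4\rangle\;.\]
We write \([x,y]\in Z\) for the class of \(x\wedge y\).
As the bivector we divide by is not decomposable,
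\begin{equation}
  \label{eq:comm}
  [x,y]\text{ is trivial if and only if \(x\) and \(y\) are linearly dependent.}
\end{equation}

Let \(\Omega\coloneqq C\times\{1,\dots,5\}\) and let \(C\) act on the torus \(T\coloneqq\Gm^\Omega\) by permuting the coordinates.
The subgroup \(T[p]\) consists of five copies of the regular representation of \(C\) over \(\F_p\).
Hence the subspace on which every \(c\in C\) acts as the scalar \(c^2\) has dimension five, and we identify it with \(Z\).

\begin{notation}
  Let \(\hP\) be the algebraic group with underlying variety \(V\times T\) and product
  \[(x,z)(y,z')\coloneqq\big(x+y,\,zz'[x,y]^{1/2}\big)\;,\]
  where the square root is taken in \(Z\).
  The commutator of these two elements is \([x,y]\).
  The group \(C\) acts on \(\hP\) by the automorphisms \(c.(x,z)\coloneqq(cx,c.z)\) and preserves the finite normal subgroup \(P\coloneqq V\times T[p]\).
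  For \(0\neq v\in V\), we have the abelian subgroup \(A_v\coloneqq\langle v\rangle\times T\).
  We put
  \[I^j\coloneqq\ker\Big(H^j(B\hP,\Z_p)\to\prod_{v\neq 0}H^j(BA_v,\Z_p)\Big)\quad\text{and}\quad M\coloneqq H^2(BT,\Z_p)\;.\]
\end{notation}

The \(C\)-modules \(I^j\) are finite, because \(T\) has finite index in \(\hP\).
The group \(P\) is the direct product of an elementary abelian group and the group \(V\times Z\) of order \(p^9\), which is of the kind used in \cite{Sal84,Bog88}.

Fix an integer \(N\geq 2\).
We regard \(\Omega\) as the set of coordinate characters of \(T\) and put
\[W_\chi\coloneqq\big(\Ind_T^{\hP}\chi\big)^{\oplus N}\quad\text{and}\quad W\coloneqq\bigoplus_{\chi\in\Omega}W_\chi\;.\]
Inducing the five characters in \(\{1\}\times\{1,\dots,5\}\) from \(T\) to \(\hP\rtimes C\) exhibits \(W\) as the sum of \(N\) copies of a faithful representation of \(\hP\rtimes C\).
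The group \(V\rtimes C\) acts on
\[Y\coloneqq W^\times/T = \prod_\chi\PP(W_\chi)\;,\quad\text{where }W^\times\coloneqq\prod_\chi(W_\chi\setminus\{0\})\;.\]

For \(v\neq 0\), the subgroup \(\langle v\rangle\leq\hP\) acts on \(W_\chi\) by a multiple of its regular representation.
So the fixed locus of \(v\) in \(Y\) is a disjoint union of varieties \(F = \prod_\chi\PP(W_\chi^F)\), where each \(W_\chi^F\subseteq W_\chi\) is an eigenspace of \(v\) of dimension \(Np^3\).
We call these varieties the \emph{fixed components}.

\begin{lemma}
  \label{lem:fixed}
  Let \(F\) be a fixed component of \(v\).
  If \(x\in V\) maps some point of \(F\) into \(F\), then \(x\in\langle v\rangle\).
  In particular, distinct fixed components are disjoint.
\end{lemma}
\begin{proof}
  On \(W_\chi\), the element \((x,1)\) multiplies the eigenvalue of an eigenvector of \(v\) by \(\chi([v,x])\).
  Hence \(\chi([v,x]) = 1\) for all \(\chi\in\Omega\), and we apply \eqref{eq:comm}.
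\end{proof}

Let \(Y^\circ\subseteq Y\) be the complement of all fixed components and let \(U\subseteq W^\times\) be its preimage.
Then \(\hP\) acts freely on \(U\), and \(X^\circ\coloneqq U/\hP = Y^\circ/V\) is the smooth locus of \(Y/V\).
As \(W\setminus U\) has codimension at least \(N\), the space \(U\) is \((2N-2)\)-connected.
We obtain \(C\)-equivariant isomorphisms
\begin{equation}
  \label{eq:borel}
  H^j(X^\circ,\Z_p)\cong H^j(B\hP,\Z_p)\quad\text{for }j\leq N\;.
\end{equation}
Let \(X\to Y/V\) be the functorial resolution.
It is a smooth projective \(C\)-variety containing \(X^\circ\).

\begin{proposition}
  \label{prop:torsion}
  The variety \(X\setminus X^\circ\) is paved.
  For \(j\leq N\), restriction to \(X^\circ\) induces a \(C\)-equivariant isomorphism \(H^j(X,\Z_p)^\tors\cong I^j\).
\end{proposition}
\begin{proof}
  We first describe \(X\) near its exceptional locus.
  Let \(F\) be a fixed component of \(v\) and let \(Y_F\subseteq Y\) be the open set of points whose projection to \(W_\chi^F\), along the other eigenspaces, is non-zero for all \(\chi\).
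  Then \(Y_F\) is a vector bundle over \(F\).
  The group \(\langle v\rangle\) acts linearly on its fibres and freely outside the zero section.
  A choice of eigenbases makes \(Y_F\) a toric variety, whose torus contains \(\langle v\rangle\) as well as the group \(\Gm\) scaling the fibres.
  Hence the functorial resolution \(R_F\) of \(Y_F/\langle v\rangle\) is a smooth toric variety, and the preimage \(E_F\subseteq R_F\) of \(F\) is a projective union of orbits.

  By Lemma~\ref{lem:fixed}, the map \(Y_F/\langle v\rangle\to Y/V\) is \'etale along \(F\) and maps \(F\) isomorphically onto a connected component of the singular locus.
  By functoriality, \(X\setminus X^\circ\) is the disjoint union of the \(E_F\), where \(F\) runs through representatives of the \(V\)-orbits of fixed components.
  So it is paved.
  Moreover, a small \(\langle v\rangle\)-invariant disc bundle in \(Y_F\) gives a common analytic neighbourhood of \(E_F\) in \(R_F\) and in \(X\).
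  By the scaling action, this neighbourhood is homotopy equivalent to \(R_F\), and its intersection with \(X^\circ\) is homotopy equivalent to \(R_F\setminus E_F\).

  Next, we claim that \(H^\ast(R_F,\Z_p)\) is torsion-free.
  Since \(R_F\) is proper over \(Y_F/\langle v\rangle\), every point has a limit at zero under the scaling action.
  The fixed points of this action lie in \(E_F\), so they form a disjoint union of smooth projective toric varieties.
  By \cite{BB73}, the variety \(R_F\) is filtered by affine bundles over these.
  Hence its cohomology with compact support is free and concentrated in even degrees, and the claim follows by Poincar\'e duality.

  Let \(U_F\subseteq W^\times\) be the preimage of \(Y_F\setminus F\).
  Its complement in \(W\) has codimension at least \(N\), and \(A_v\) acts freely on it with quotient \(R_F\setminus E_F\).
  Therefore
  \[H^j(R_F\setminus E_F,\Z_p)\cong H^j(BA_v,\Z_p)\quad\text{for }j\leq N\;.\]
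  The ring \(H^\ast(BA_v,\Z_p)\cong(\Sym M)[y]/(py)\) is generated by first Chern classes of characters.
  Characters define algebraic line bundles on \(R_F\setminus E_F\), and these extend to the smooth variety \(R_F\).
  So \(H^j(R_F,\Z_p)\to H^j(R_F\setminus E_F,\Z_p)\) is surjective for \(j\leq N\).

  With \eqref{eq:borel}, the Mayer--Vietoris sequence now gives exact sequences
  \[0\to H^j(X,\Z_p)\to H^j(B\hP,\Z_p)\oplus\bigoplus_FH^j(R_F,\Z_p)\to\bigoplus_FH^j(BA_{v(F)},\Z_p)\to 0\]
  for \(j\leq N\), where \(v(F)\) generates the stabilizer of \(F\).
  On the first summand, the right-hand map is restriction to the subgroups \(A_{v(F)}\).
  Indeed, the inclusion of the punctured neighbourhood of \(E_F\) into \(X^\circ\) lifts to an \(A_{v(F)}\)-equivariant inclusion into \(U\).
  Every line in \(V\) is of the form \(\langle v(F)\rangle\).
  As the groups \(H^j(R_F,\Z_p)\) are torsion-free and \(I^j\) is finite, the torsion elements of the kernel are exactly the pairs \((\alpha,0)\) with \(\alpha\in I^j\).
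  The resulting isomorphism is equivariant, because restriction to \(X^\circ\) and \eqref{eq:borel} are.
\end{proof}

\begin{corollary}
  \label{cor:formula}
  We have
  \[b_C(U/P)\equiv 1+\frac{\sum_j\{I^{j+1}\}t^j}{\sum_j\{\Sym^jM\}t^{2j}}\mod t^N\;.\]
\end{corollary}
\begin{proof}
  Taking \(p\)-th powers gives a \(C\)-equivariant isomorphism \(\hP/P = T/T[p]\cong T\).
  So \(U/P\to X^\circ\) and \(W^\times\to Y\) are \(T\)-torsors, and Lemma~\ref{lem:torsor} yields
  \[b_C(U/P) = b_C(X^\circ)b_C(T)\quad\text{and}\quad b_C(W^\times) = b_C(Y)b_C(T)\;.\]
  We compute modulo \(t^N\) using Lemma~\ref{lem:props}.
  By (a) and (e), we have \(b_C(W^\times)\equiv b_C(W) = 1\), hence \(b_C(U/P)\equiv b_C(X^\circ)/b_C(Y)\).
  By (d), we have \(b_C(Y)\equiv\sum_j\{\Sym^jM\}t^{2j}\), which has no torsion part.
  By (c), (d) and Proposition~\ref{prop:torsion}, the torsion part of \(b_C(X^\circ)\) is that of \(b_C(X)\), namely \(\sum_j\{I^{j+1}\}t^j\).
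  Finally, the free part of \(b_C(U/P)\) is \(1\) by (f).
\end{proof}

\section{A digression on weights}
\label{sec:weights}

Let \(s:C\to\Z_p^\times\) be the Teichm\"uller character.
We say that the eigenspace of \(s^u\) in a \(C\)-module has \emph{weight} \(u\).
All weights occur in the numerator and in the denominator in Corollary~\ref{cor:formula}.
We show that after cancelling a common factor, only small positive weights remain in small degrees.

Decompose \(T[p^\infty] = T_0\times T'\), where \(T_0\cong(\Q_p/\Z_p)^5\) is the part of weight \(2\) and \(T'\) is the sum of the other eigenspaces.
Then \(T_0[p] = Z\), so \(P_0\coloneqq V\times T_0\) is a subgroup of \(\hP\), which we regard as a discrete group.
Correspondingly, \(M = M_0\oplus M'\), where \(M_0\) is free of rank five and has weight \(2\).
We put
\[I_0^j\coloneqq\ker\Big(H^j(P_0,\Z_p)\to\prod_{v\neq 0}H^j(\langle v\rangle\times T_0,\Z_p)\Big)\;.\]

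\begin{lemma}
  \label{lem:split}
  There is an isomorphism of graded \(C\)-modules \(I^\ast\cong I_0^\ast\otimes\Sym M'\), where \(M'\) is placed in degree two.
\end{lemma}
\begin{proof}
  The map \(B(T[p^\infty])\to BT\) induces an isomorphism on homology modulo \(p\).
  By the Serre spectral sequence, so do the maps of classifying spaces given by
  \[P_0\times T'\to\hP\quad\text{and}\quad(\langle v\rangle\times T_0)\times T'\to A_v\;.\]
  Hence they induce isomorphisms on cohomology with coefficients in \(\Z_p\).
  As \(H^\ast(T',\Z_p) = \Sym M'\) is free of finite rank in each degree, the K\"unneth formula gives the claim.
\end{proof}

\begin{lemma}
  \label{lem:weights}
  We have \(I_0^{j+1} = 0\) for \(j\leq 1\).
  For \(j\geq 2\), all weights of \(I_0^{j+1}\) lie in \(\{1,\dots,j\}\).
  Further, \(I_0^3\cong\Z/p\) has weight \(2\), and the part of weight \(3\) of \(I_0^4\) is non-zero.
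\end{lemma}
\begin{proof}
  Consider the \(C\)-equivariant Hochschild--Serre spectral sequence
  \[E_2^{a,2b} = H^a(V,\Z_p)\otimes\Sym^bM_0\Longrightarrow H^{a+2b}(P_0,\Z_p)\;,\]
  whose odd rows are zero.
  Elements of \(I_0^\ast\) vanish on \(T_0\), and \(H^1(V,\Z_p) = 0\).
  So \(I_0^{j+1}\) is filtered by subquotients of the \(E_2^{a,2b}\) with \(a\geq 2\) and \(a+2b = j+1\).
  For such \(a\), the group \(H^a(V,\Z_p)\) is killed by \(p\), so the Bockstein map \(\beta:H^{a-1}(V,\F_p)\to H^a(V,\Z_p)\) is surjective.
  The algebra \(H^\ast(V,\F_p)\) is generated by classes of weight \(1\) in degrees one and two.
  Hence the weights of \(E_2^{a,2b}\) lie between \(1\) and \(a-1+2b = j\).

  In particular, \(I_0^0 = I_0^1 = 0\), and every element of \(I_0^2\) is inflated from \(H^2(V,\Z_p) = \Hom(V,\Q_p/\Z_p)\).
  A non-trivial character of \(V\) is non-trivial on some \(\langle v\rangle\), so \(I_0^2 = 0\).

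  In degree three, \(H^3(P_0,\Z_p)\) is the cokernel of the transgression
  \[M_0\to H^3(V,\Z_p) = \Hom(\Lambda^2V,\Q_p/\Z_p)\;.\]
  Its image consists of the forms which factor through the commutator map \(\Lambda^2V\to Z\), so the cokernel is \(\Z/p\) and has weight \(2\).
  The groups \(\langle v\rangle\times T_0\) have no odd cohomology with coefficients in \(\Z_p\), hence \(I_0^3 = H^3(P_0,\Z_p)\).

  Finally, let \(x_1,x_2,x_3\in H^1(V,\F_p)\) be linearly independent.
  The class \(\beta(x_1x_2x_3)\in H^4(V,\Z_p)\) has weight \(3\), and it is non-zero as one sees by reducing it modulo \(p\).
  It is not hit by a differential, since \(E_2^{2,1} = E_2^{1,2} = E_2^{0,3} = 0\).
  As \(p\) is odd, \(x_1x_2x_3\) vanishes on every cyclic subgroup of \(V\).
  So the inflation of \(\beta(x_1x_2x_3)\) is a non-zero element of \(I_0^4\).
\end{proof}

\begin{notation}
  We write \(B_2\coloneqq I_0^3\) and let \(B_3\) be the part of weight \(3\) of \(I_0^4\).
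  Both are non-trivial finite abelian \(p\)-groups.
\end{notation}

\begin{proposition}
  \label{prop:tau}
  We have \(b_C(U/P)\equiv 1+\sum_{j\geq 2}\tau_jt^j\) modulo \(t^N\), where \(\tau_j\) is an integral combination of terms \(\{A\}s^u\) with \(A\) finite and \(1\leq u\leq j\).
  Moreover, \(\tau_2 = \{B_2\}s^2\) and the coefficient of \(s^3\) in \(\tau_3\) is \(\{B_3\}\).
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:split}, the fraction in Corollary~\ref{cor:formula} is equal to
  \[(1-s^2t^2)^5\sum_j\{I_0^{j+1}\}t^j\;.\]
  All claims now follow from Lemma~\ref{lem:weights}.
\end{proof}

\section{The first non-trivial invariant}
\label{sec:first}

We can now write down the groups of Theorem~\ref{thm:intro1}.
\begin{theorem}
  \label{thm:first}
  Let \(i\geq 2\) and write \(i = w_1+\cdots+w_k\) with \(w_1\in\{2,3\}\) and \(w_2 = \cdots = w_k = 2\).
  Let \(p>3i+1\) be a prime with \(p\equiv 1\) modulo \(3\), and let \(P\) be the \(p\)-group of Section~\ref{sec:res}.
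  Put
  \[\Gamma\coloneqq\{(c_1,\dots,c_k)\in C^k\mid c_1^{w_1}\cdots c_k^{w_k} = 1\}\quad\text{and}\quad G\coloneqq P^k\rtimes\Gamma\;.\]
  Then \(e_j(G) = 0\) for \(0<j<i\) and
  \[e_i(G) = \{B_{w_1}\otimes\cdots\otimes B_{w_k}\}\neq 0\;.\]
\end{theorem}
\begin{proof}
  For \(\ell\neq p\), the Sylow \(\ell\)-subgroups of \(G\) embed into \(\Gamma\) and are abelian.
  By Lemma~\ref{lem:sylow}, it therefore suffices to compute \(e_j(G)\otimes\Z_p\).

  Choose \(N>i\) in Section~\ref{sec:res}.
  The space \(W^k\) is a sum of \(N\) copies of a faithful representation of \(G\), so the points with non-trivial stabilizer form a subset of codimension at least \(N\).
  Let \(U'\) be the complement of this subset in \(U^k\).
  Then \(U'/P^k\to U'/G\) is a \(\Gamma\)-torsor.
  By \eqref{eq:approx} and Lemma~\ref{lem:props}~(b) and~(e), the series \(h(\{BG\})\otimes\Z_p\) agrees modulo \(t^N\) with the coefficient of the trivial character in \(b_\Gamma((U/P)^k)\).
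  By Lemma~\ref{lem:props}~(a) and Proposition~\ref{prop:tau}, the series \(b_\Gamma((U/P)^k)\) is congruent to the restriction to \(\Gamma\) of
  \begin{equation}
    \label{eq:product}
    \prod_{a = 1}^k\Big(1+\sum_{j\geq 2}\tau_j(s_a)t^j\Big)\;,
  \end{equation}
  where \(s_a\) is the character \(s\) of the \(a\)-th factor of \(C^k\).

  We expand \eqref{eq:product}.
  From the \(a\)-th factor, we choose a term with monomial \(s_a^{u_a}t^{d_a}\).
  Either this term is \(1\) and \(u_a = d_a = 0\), or we have \(d_a\geq 2\) and \(1\leq u_a\leq d_a\), with \(u_a = 2\) if \(d_a = 2\).
  The product of the chosen terms is divisible by \(t^{d_1+\cdots+d_k}\), so we may assume \(d_1+\cdots+d_k\leq i\).
  Its character is trivial on \(\Gamma\) if and only if there is an integer \(r\) with
  \begin{equation}
    \label{eq:cong}
    u_a\equiv rw_a\mod p-1\quad\text{for all }a\;.
  \end{equation}

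  Assume that \eqref{eq:cong} holds and that not all chosen terms are \(1\).
  We have \(u_aw_b\equiv u_bw_a\) modulo \(p-1\) for all \(a\) and \(b\).
  Both sides lie between \(0\) and \(3i<p-1\), so they are equal.
  Hence all \(u_a\) are non-zero and \(d_a\geq 2\) for all \(a\).
  If \(w_1 = 3\), then \eqref{eq:cong} and \(3\mid p-1\) show that \(3\) divides \(u_1\), so \(d_1\geq u_1\geq 3\).
  In all cases, \(d_a\geq w_a\) for all \(a\).
  As \(d_1+\cdots+d_k\leq w_1+\cdots+w_k\), we conclude \(d_a = u_a = w_a\) for all \(a\).

  Conversely, this choice satisfies \eqref{eq:cong}.
  So modulo \(t^{i+1}\), we obtain
  \[h(\{BG\})\otimes\Z_p\equiv 1+\{B_{w_1}\}\cdots\{B_{w_k}\}t^i\equiv 1+\{B_{w_1}\otimes\cdots\otimes B_{w_k}\}t^i\;.\]
  A tensor product of non-trivial finite abelian \(p\)-groups is non-trivial, which finishes the proof.
\end{proof}

Suitable primes \(p\) exist by Dirichlet's theorem and \(G\) is solvable, so Theorem~\ref{thm:intro1} follows.

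\section{Duality}
\label{sec:dual}

By \cite[Section~3]{Bit04}, there is a ring involution \(\D\) of \(K_0(\Var)[\LL^{-1}]\) with \(\D\LL = \LL^{-1}\) and \(\D\{X\} = \LL^{-\dim X}\{X\}\) for every smooth connected projective variety \(X\).
It extends to the localization \(K_0(\Stck)\).
Let \(\Fl_n\) be the variety of full flags in \(\C^n\).
In this section, \(G\) is again an arbitrary finite group.

\begin{theorem}
  \label{thm:dual}
  Let \(G\leq\GL_n(\C)\) be a finite group and put \(d\coloneqq n(n-1)/2\).
  There is \(\kappa\in K_0(\Var)\) with \(\{BG\} = \kappa/\{\Fl_n\}\) and \(\D\kappa = \LL^{-d}\kappa\).
  In particular, \(\D\{BG\} = \{BG\}\).
\end{theorem}
\begin{proof}
  Let \(\mathsf U\leq\GL_n\) be the group of upper unitriangular matrices.
  Sending a matrix to the wedge products of its first \(j\) columns identifies \(\GL_n/\mathsf U\) with the closed subvariety of \(\prod_{j = 1}^n(\Lambda^j\C^n\setminus\{0\})\) lying over \(\Fl_n\).
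  The torus \(\Gm^n\) acts on it by scaling the factors, and this commutes with the left action of \(G\).
  The latter is free, since \(\mathsf U\) is torsion-free.
  So \(Q\coloneqq G\backslash\GL_n/\mathsf U\) is a smooth \(\Gm^n\)-variety of dimension \(n+d\).

  Put \(m\coloneqq|G|\).
  Taking norms of linear forms, we see that the \(G\)-invariant forms of degree \(m\) on \(\Lambda^j\C^n\) have no common zero except the origin.
  A basis of these forms hence defines a finite morphism from \(\Lambda^j\C^n\) to a vector space \(V_j\).
  We obtain a finite morphism \(Q\to\prod_j(V_j\setminus\{0\})\), which is equivariant if the \(j\)-th factor of \(\Gm^n\) acts on \(V_j\) by \(m\)-th powers.
  Take the closure of its image in \(\prod_j\PP(V_j\oplus\C)\), normalize it in the function field of \(Q\), and let \(\overline Q\) be the functorial resolution.
  Then \(\overline Q\) is a smooth projective \(\Gm^n\)-variety with an equivariant morphism
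  \[\overline Q\to\prod_j\PP(V_j\oplus\C)\subseteq\PP\Big(\bigotimes_j(V_j\oplus\C)\Big)\;,\]
  and \(Q\) is the preimage of \(\prod_j(V_j\setminus\{0\})\).

  In the language of Appendix~\ref{sec:app}, the weight polytope of a point \(y\in\overline Q\) is a face of the cube \([0,m]^n\), and it is the whole cube if and only if \(y\in Q\).
  So \(Q = \overline Q(\theta)\) for a general point \(\theta\) of the cube.
  By Lemma~\ref{lem:wall}, we have \(\{Q\} = (\LL-1)^n\kappa\) with \(\D\kappa = \LL^{-d}\kappa\).

  The \(\mathsf U\)-torsor \(G\backslash\GL_n\to Q\) is Zariski locally trivial, so \(\{\GL_n/G\} = \LL^d(\LL-1)^n\kappa\).
  As \(\{\GL_n\} = \LL^d(\LL-1)^n\{\Fl_n\}\), Theorem~\ref{thm:eke} gives \(\{BG\} = \kappa/\{\Fl_n\}\).
  Finally, \(\D\{\Fl_n\} = \LL^{-d}\{\Fl_n\}\).
\end{proof}

For the Ekedahl invariants, the theorem becomes a functional equation.
\begin{corollary}
  \label{cor:series}
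  Let \(G\), \(n\) and \(d\) be as in Theorem~\ref{thm:dual}.
  Let \(q>1\) be a prime power and let \(m_i\in\Z\) be the coefficient of \(\{\Z/q\}\) in \(e_i(G)\).
  Then
  \[\sum_{i\geq 0}m_it^i = \frac{f(t)}{\prod_{j = 1}^n(1+t^2+\cdots+t^{2j-2})}\]
  for a polynomial \(f\in\Z[t]\) with \(f(t) = t^{2d-1}f(1/t)\).
  If the \(m_i\) are not all zero, then
  \begin{enumerate}
    \item[(a)] we have \(m_i\neq 0\) for some \(i<d\),
    \item[(b)] among any \(2d\) consecutive terms of the sequence \((m_i)_{i\geq 0}\), one is non-zero,
    \item[(c)] infinitely many \(m_i\) are positive and infinitely many are negative.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For \(x\in K_0(\Var)[\LL^{-1}]\), let \(g_x(t)\in\Z[t,t^{-1}]\) be the coefficient of \(\{\Z/q\}\) in \(h(x)\).
  On a smooth connected projective variety \(X\), the groups \(H^j(X,\Z)\) and \(H^{2\dim X+1-j}(X,\Z)\) have isomorphic torsion subgroups.
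  This says that
  \[g_{\D x}(t) = t^{-1}g_x(1/t)\]
  for \(x = \LL^a\{X\}\), and hence for all \(x\).
  So \(f(t)\coloneqq t^{2d}g_\kappa(t)\) satisfies \(f(t) = t^{2d-1}f(1/t)\).
  Applying \(h\) to \(\{BG\}\{\Fl_n\} = \kappa\) gives the stated formula.
  It shows that \(f\) has no negative exponents, and then \(\deg f\leq 2d-1\) by symmetry.

  Assume \(f\neq 0\).
  By symmetry, \(f\) has a term of degree less than \(d\), which proves (a).
  The denominator is monic of degree \(2d>\deg f\) and has constant term \(1\).
  So \((m_i)_{i\geq 0}\) satisfies a linear recurrence of order \(2d\) which can be solved in both directions, and (b) follows.
  If all but finitely many non-zero \(m_i\) had the same sign, then by (b) the series would be unbounded for real \(t\) tending to \(1\) from below.
  But the denominator takes the value \(n!\) at \(t = 1\).
  This proves (c).
\end{proof}

The class of an abelian group has no negative coefficients, so Corollary~\ref{cor:intro} follows from (c).

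\section{Examples and closing remarks}
\label{sec:ex}

\begin{example}
  For \(i = 3\), we may take \(p = 13\) in Theorem~\ref{thm:first}.
  Then \(G = P\rtimes\Z/3\) has order \(3\cdot 13^{64}\), its Bogomolov multiplier is trivial, and \(e_3(G)\) is the class of a non-trivial \(13\)-group.
  This is an example as sought in \cite{Mar16}.
\end{example}

\begin{example}
  For even \(i\), Theorem~\ref{thm:first} and Lemma~\ref{lem:weights} give the exact value \(e_i(G) = \{\Z/p\}\).
  For instance, \(i = 4\) and \(p = 19\) yield a group \(G = P^2\rtimes\Gamma\) with \(|\Gamma| = 36\) such that \(e_2(G) = e_3(G) = 0\) and \(e_4(G) = \{\Z/19\}\).
\end{example}

\begin{remark}
  We have not tried to make these groups small.
  However, they have to grow with \(i\): if the first non-trivial invariant of \(G\leq\GL_n(\C)\) is \(e_i(G)\), then \(n(n-1)>2i\) by Corollary~\ref{cor:series}~(a).
  So for a given group, finitely many invariants decide whether all of them are trivial, while by Theorem~\ref{thm:first} no finite set of degrees does so for all groups.
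\end{remark}

\begin{remark}
  The map \(h\) sends \(K_0(\Var)[\LL^{-1}]\) to Laurent polynomials.
  If the Ekedahl invariants of \(G\) are not trivial, for example if \(B_0(G)\neq 0\), then Corollary~\ref{cor:series} shows that \(\{BG\}\) is not in the image of this ring.
  This strengthens Ekedahl's conclusion that \(\{BG\}\neq 1\).
\end{remark}

\appendix
\section{Wall-crossing}
\label{sec:app}

We prove the fact about torus actions used in Theorem~\ref{thm:dual}.
The argument is the usual variation of geometric invariant theory quotients \cite{Tha96,DH98}, read in the Grothendieck ring.

Let \(T\) be a torus of rank \(r\) with character lattice \(\Xi\), and let \(W\) be a representation of \(T\) with set of weights \(\Sigma\subseteq\Xi\).
Let \(Y\) be a smooth connected projective \(T\)-variety with an equivariant morphism \(\varphi:Y\to\PP(W)\) to the space of lines in \(W\).

\begin{definition}
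  The \emph{weight polytope} \(\Delta(y)\subseteq\Xi\otimes\mathbb R\) of \(y\in Y\) is the convex hull of the weights in which \(\varphi(y)\) has a non-zero component.
  For \(\theta\in\Xi\otimes\mathbb R\), we have the open subset \(Y(\theta)\coloneqq\{y\in Y\mid\theta\in\Delta(y)\}\).
  We call \(\theta\) \emph{general} if it lies in no affine subspace of dimension less than \(r\) spanned by elements of \(\Sigma\).
\end{definition}

\begin{lemma}
  \label{lem:wall}
  For general \(\theta\), there is \(\kappa\in K_0(\Var)\) with \(\{Y(\theta)\} = (\LL-1)^r\kappa\) and \(\D\kappa = \LL^{r-\dim Y}\kappa\).
\end{lemma}
\begin{proof}
  We use induction on \(r\).
  For \(r = 0\), we take \(\kappa = \{Y\}\).
  Let \(r>0\).
  We may assume that \(\Sigma\) affinely spans \(\Xi\otimes\mathbb R\), as otherwise \(Y(\theta)\) is empty.
  The hyperplanes spanned by elements of \(\Sigma\) divide the general points into chambers.
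  The set \(Y(\theta)\) only depends on the chamber of \(\theta\) and is empty for unbounded chambers.
  So it suffices to show that \(\{Y(\theta_+)\}-\{Y(\theta_-)\}\) has the stated form, where \(\theta_+\) and \(\theta_-\) lie in adjacent chambers.

  Write the separating hyperplane as \(\{\lambda = c\}\) for a primitive cocharacter \(\lambda\) with \(\lambda(\theta_+)>c\).
  Choose \(\theta_0\) in the interior of the common facet and outside all affine subspaces of dimension less than \(r-1\) spanned by elements of \(\Sigma\).
  A weight polytope contains \(\theta_+\) but not \(\theta_-\) if and only if it contains \(\theta_0\) and lies in \(\{\lambda\geq c\}\), but not in \(\{\lambda = c\}\).
  The analogous statement holds with the signs reversed.
  Hence
  \[\{Y(\theta_+)\}-\{Y(\theta_-)\} = \{Y^+\}-\{Y^-\}\;,\]
  where \(Y^\pm\) is the set of \(y\) with \(\theta_0\in\Delta(y)\subseteq\{\pm\lambda\geq\pm c\}\); the points with \(\Delta(y)\subseteq\{\lambda = c\}\) cancel.

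  Let \(F\) run through the components of the fixed locus of \(\lambda\) whose weight polytopes lie in \(\{\lambda = c\}\).
  Write \(a_F\) and \(b_F\) for the ranks of the positive and negative part of the normal bundle of \(F\).
  The weight polytope of \(\lim_{z\to 0}\lambda(z)y\) is the face of \(\Delta(y)\) on which \(\lambda\) is minimal.
  So \(Y^+\) consists of the points whose limit at zero lies in some \(F(\theta_0)\), and \(Y^-\) is described in the same way by the limit at infinity.
  By \cite{BB73}, we obtain
  \[\{Y^+\}-\{Y^-\} = \sum_F(\LL^{a_F}-\LL^{b_F})\{F(\theta_0)\}\;.\]

  The component \(F\) maps to the projectivization of the sum of the weight spaces in \(\{\lambda = c\}\).
  After translating the weights by one of them, this sum is a representation of the torus \(T/\lambda(\Gm)\), for which \(\theta_0\) is general.
  By induction, \(\{F(\theta_0)\} = (\LL-1)^{r-1}\kappa_F\) with \(\D\kappa_F = \LL^{r-1-\dim F}\kappa_F\).
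  The polynomial \(g_F\coloneqq(\LL^{a_F}-\LL^{b_F})/(\LL-1)\) satisfies \(\D g_F = \LL^{1-a_F-b_F}g_F\).
  As \(a_F+b_F+\dim F = \dim Y\), the element \(\sum_Fg_F\kappa_F\) has the required properties.
\end{proof}

\begin{thebibliography}{Eke09b}

\bibitem[BB73]{BB73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[Bit04]{Bit04}
F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem[Bit05]{Bit05}
F.~Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. \textbf{249} (2005), 63--83.

\bibitem[Bog88]{Bog88}
F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem[Bon09]{Bon09}
M.~V.~Bondarko, \emph{Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu \textbf{8} (2009), 39--97.

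\bibitem[Bon10]{Bon10}
M.~V.~Bondarko, \emph{Weight structures vs.\ \(t\)-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[Bur25]{Bur25}
A.~Burke, \emph{Involution on the graded Grothendieck ring of varieties and \(\mathbb D\)-singularities}, arXiv:2508.17587.

\bibitem[DH98]{DH98}
I.~V.~Dolgachev and Y.~Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998), 5--51.

\bibitem[Eke09a]{Eke09a}
T.~Ekedahl, \emph{A geometric invariant of a finite group}, arXiv:0903.3148.

\bibitem[Eke09b]{Eke09b}
T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[Mar16]{Mar16}
I.~Martino, \emph{The Ekedahl invariants for finite groups}, J. Pure Appl. Algebra \textbf{220} (2016), 1294--1309; arXiv:1312.0476.

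\bibitem[Pey08]{Pey08}
E.~Peyre, \emph{Unramified cohomology of degree 3 and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Qui71]{Qui71}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem[Qui72]{Qui72}
D.~Quillen, \emph{On the cohomology and \(K\)-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[Sal84]{Sal84}
D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sca20a]{Sca20a}
F.~Scavia, \emph{Motivic classes of classifying stacks of finite groups and unramified cohomology}, arXiv:2003.06995.

\bibitem[Sca20b]{Sca20b}
F.~Scavia, \emph{On the mixed Tate property and the motivic class of the classifying stack of a finite group}, arXiv:2003.10683.

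\bibitem[Tha96]{Tha96}
M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[Voe00]{Voe00}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton University Press, 2000, 188--238.

\end{thebibliography}

\end{document}
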